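\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Stir}{\operatorname{Stir}^B_q}

\title{A short proof of the Hilbert series formula for type B superspace coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bhattacharya's formula for the bigraded Hilbert series of
the superspace coinvariant ring $SR^B_n$ of the hyperoctahedral group. We first
quotient superspace by the differentials of the invariants alone. In fermionic degree
$n-k$ the result is a free module over the first $k$ even power sums, and the other
power sums impose no further relations. The formula follows without harmonics, colon
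ideals or duality. We then deduce the type B operator theorem and Bhattacharya's
explicit basis of $SR^B_n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x_1,\ldots,x_n]$. A finite reflection group acting on $\C^n$ has a
\textit{coinvariant ring}, the quotient of $S$ by the ideal that its invariants of
positive degree generate. Chevalley \cite{Che} showed that $S$ is free over the
invariants, and the Hilbert series of the coinvariant ring is an immediate consequence.
For the group $\mathfrak B_n$ of signed permutations it is
\[
[2n]!!_q=[2]_q[4]_q\cdots[2n]_q,\qquad\text{where }[m]_q=1+q+\cdots+q^{m-1}.
\]

The same construction can be carried out in \textit{superspace}
$\Omega_n=S\otimes\wedge\{\theta_1,\ldots,\theta_n\}$, the ring of polynomial
differential forms on $\C^n$. The group $\mathfrak B_n$ acts by the same signed
permutation on the $x_i$ and on the $\theta_i$. Let $SI^B_n$ be the ideal generated by
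the invariants without constant term, and let $SR^B_n=\Omega_n/SI^B_n$. Define the
type B $q$-Stirling numbers of Sagan and Swanson \cite{SS} by
\begin{equation}\label{rec}
\Stir(n,k)=\Stir(n-1,k-1)+[2k+1]_q\cdot\Stir(n-1,k),
\end{equation}
with $\Stir(0,0)=1$ and $\Stir(0,k)=0$ for $k\neq0$. The following formula was
conjectured in \cite{SW2,SS}.

\begin{theorem}[Bhattacharya \cite{Bha}]\label{main}
If $q$ records the degree in the $x_i$ and $z$ the degree in the $\theta_i$, then
\[
\Hilb(SR^B_n;q,z)=\sum_{k=0}^n[2k]!!_q\cdot\Stir(n,k)\cdot z^{n-k}.
\]
\end{theorem}

The proof in \cite{Bha} adapts the method that Rhoades and Wilson \cite{RW} devised for
the symmetric group. An upper bound comes from regular sequences built out of complete
homogeneous symmetric polynomials and their derivatives. A matching lower bound comes
from applying determinantal differential operators to the type B Vandermondian. The two
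are compared by identifying certain colon ideals through Poincar\'e duality.
Bhattacharya and Rhoades \cite{BR}, again working with colon ideals, have since treated
all the groups $G(m,1,n)$. They also prove the Sagan--Swanson monomial basis conjecture,
whose type A case is due to Angarone, Commins, Karn, Murai and Rhoades \cite{ACKMR}.
The Hilbert series can also be recovered from the bigraded Frobenius series found in
\cite{BCJLR}. Dotsenko \cite{Dot} relates coinvariants of $G(m,p,n)$ to
multiarrangements; we have seen only an excerpt of that preprint and make no comparison
with it.

In this paper we compute the series directly from a freeness statement, as in the
classical case. The ideal $SI^B_n$ is generated by the even power sums
$p_2,p_4,\ldots$ and their differentials, and we impose these two kinds of relations
one after the other. Let $M^r$ be the space of $r$-forms modulo the differentials, and
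put $k=n-r$. There are three steps.
\begin{enumerate}
\item Once $p_2,\ldots,p_{2k}$ are set to zero in $M^r$, the higher power sums vanish
as well (Lemma \ref{redundant}).
\item The module $M^r$ has a filtration whose quotients are $S$ modulo $r$ explicit
products of linear forms (Lemma \ref{leading}).
\item Each of these quotients is free over $\C[p_2,\ldots,p_{2k}]$ (Lemma \ref{zero}).
\end{enumerate}
The second step produces the factor $\Stir(n,k)$ and the third produces $[2k]!!_q$.
There are no bounds to match. Apart from Solomon's description of the invariant forms,
the only result quoted is the textbook fact that $S$ is free over any homogeneous system
of parameters.

Filtering by the leading fermionic monomial and looking for a regular sequence in each
layer is the idea of Rhoades and Wilson. The products in the second step are implicit in
the derivations of \cite[\S6]{Bha}, which follow the type A construction of
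\cite{ACKMR}. What we add is the passage through $M^r$. Its leading coefficients can be
found exactly by evaluating at points, and together with the first step this replaces
the whole lower bound argument.

Section \ref{background} fixes notation and states the results we quote. Section
\ref{hilbert} proves Theorem \ref{main}. The other two results of \cite{Bha}, the
operator theorem and the explicit basis, are deduced in Sections \ref{operator} and
\ref{basis}. Section \ref{conclusion} contains some closing remarks.

\section{Background}\label{background}

\subsection{Superspace and its invariants}
The degree in the $x_i$ is called \textit{bosonic} and the degree in the $\theta_i$
\textit{fermionic}. We write $\Omega^r$ and $SR^r$ for the parts of $\Omega_n$ and
$SR^B_n$ of fermionic degree $r$, and regard them as $S$-modules graded by bosonic
degree. For $J\subseteq[n]=\{1,\ldots,n\}$, let $\theta_J$ be the product of the
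$\theta_j$ with $j\in J$ in increasing order. For $s\ge1$, put
\[
p_{2s}=\sum_{l=1}^nx_l^{2s},\qquad
\eta_s=\frac{dp_{2s}}{2s}=\sum_{l=1}^nx_l^{2s-1}\theta_l .
\]
All these elements are invariant. By Solomon's theorem \cite{Sol}, those with $s\le n$
generate the algebra of $\mathfrak B_n$-invariants in $\Omega_n$. Hence
\begin{equation}\label{gens}
SI^B_n=(p_2,p_4,\ldots)+N,\qquad\text{where }N=(\eta_1,\eta_2,\ldots)\subseteq\Omega_n .
\end{equation}

\subsection{Type B \texorpdfstring{$q$}{q}-Stirling numbers}
For $J\subseteq[n]$ and $i\in[n]$, let $m_i(J)$ be the number of $j\in[n]\setminus J$
with $j<i$. Then
\begin{equation}\label{stir}
\Stir(n,k)=\sum_{\substack{J\subseteq[n]\\|J|=n-k}}\ \prod_{i\in J}[2m_i(J)+1]_q .
\end{equation}
Indeed, the two sides agree for $n=0$, and the sum satisfies \eqref{rec}. The sets with
$n\notin J$ give the first term of the recurrence. The sets with $n\in J$ have
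$m_n(J)=k$ and give the second.

\subsection{Systems of parameters}
The \textit{socle} of an $S$-module is the subspace annihilated by all of
$x_1,\ldots,x_n$. The following facts are standard; see \cite{BH} or \cite{Sta}. Part (2)
is used only for the operator theorem.

\begin{theorem}\label{hsop}
Let $f_1,\ldots,f_n\in S$ be homogeneous of positive degree, with no common zero in
$\C^n$ other than the origin.
\begin{enumerate}
\item The $f_i$ are algebraically independent, $S$ is a graded free module over
$\C[f_1,\ldots,f_n]$, and $\Hilb(S/(f_1,\ldots,f_n);q)=\prod_i[\deg f_i]_q$.
\item The socle of $S/(f_1,\ldots,f_n)$ is one-dimensional.
\end{enumerate}
\end{theorem}

\section{The Hilbert series}\label{hilbert}

Fix $0\le r\le n$, and set $k=n-r$ and $M^r=\Omega^r/(N\cap\Omega^r)$. In this section
$J$ and $K$ denote $r$-element subsets of $[n]$. All the relations we need come from one
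observation. For every polynomial $P(t)\in S[t]$,
\begin{equation}\label{eta}
\eta_P:=\sum_{l=1}^nx_lP(x_l^2)\,\theta_l\in N,
\end{equation}
because $\eta_P$ is an $S$-linear combination of the $\eta_s$. We can remove $\theta_j$
from this sum by making $x_j^2$ a root of $P$.

\begin{lemma}\label{redundant}
We have $SR^r=M^r/(p_2,\ldots,p_{2k})M^r$.
\end{lemma}

\begin{proof}
Fix $J$ and take $P(t)=\prod_{j\notin J}(t-x_j^2)=t^k+c_1t^{k-1}+\cdots+c_k$. Then
$\eta_P$ involves only the $\theta_i$ with $i\in J$. Multiplying it by
$\theta_{J\setminus i}$ gives $x_iP(x_i^2)\theta_J\in N$ for $i\in J$. The same holds for
$i\notin J$, where $P(x_i^2)=0$. For $s>k$, multiply by $x_i^{2(s-k)-1}$ and sum over
$i\in[n]$ to get
\[
\bigl(p_{2s}+c_1p_{2(s-1)}+\cdots+c_kp_{2(s-k)}\bigr)\theta_J\in N .
\]
The $\theta_J$ generate $M^r$, so induction on $s$ gives
$p_{2s}M^r\subseteq(p_2,\ldots,p_{2k})M^r$ for all $s\geq 1$. Now apply \eqref{gens}.
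\end{proof}

List the $r$-element subsets of $[n]$ in weakly increasing order of the sum of their
elements, breaking ties arbitrarily, and write $J\prec K$ if $J$ comes before $K$. Let
$F_J\subseteq M^r$ be the submodule generated by the $\theta_K$ with $K\succeq J$. These
submodules form a decreasing filtration of $M^r$. The quotient of $F_J$ by the next term
is generated by $\theta_J$, and is isomorphic to $S/L_J$, where
\[
L_J=\Bigl\{f\in S: f\theta_J\in N+\sum_{K\succ J}S\,\theta_K\Bigr\}.
\]
For $i\in J$, define a polynomial of degree $2m_i(J)+1$ by
\[
g_{J,i}=x_i\prod_{j<i,\ j\notin J}(x_i^2-x_j^2).
\]

\begin{lemma}\label{leading}
The ideal $L_J$ is generated by the $g_{J,i}$ with $i\in J$.
\end{lemma}

\begin{proof}
Let $i\in J$ and take $P(t)=\prod_{j<i,\,j\notin J}(t-x_j^2)$. In
$\eta_P\,\theta_{J\setminus i}$, every term with $l<i$ vanishes, since either $l\in J$ or
$P(x_l^2)=0$. The term with $l=i$ is $\pm g_{J,i}\theta_J$. The nonzero terms with $l>i$
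involve sets with a larger sum than $J$. Thus $g_{J,i}\in L_J$.

Conversely, let $f\in L_J$. Each $g_{J,i}$ is monic in $x_i$, and its other variables
have indices outside $J$. Dividing by these polynomials, we may assume that $f$ has
degree at most $2m_i(J)$ in $x_i$ for each $i\in J$. We show that then $f=0$.

Choose numbers $a_j$ for $j\notin J$ whose squares are distinct and nonzero. For each
$i\in J$, choose $a_i$ among the $2m_i(J)+1$ distinct numbers
\begin{equation}\label{grid}
0\quad\text{and}\quad\pm a_j\quad(j<i,\ j\notin J).
\end{equation}
Define a $\C$-algebra homomorphism $\varphi:\Omega_n\to\wedge\{\theta_i:i\in J\}$ by
\[
x_l\mapsto a_l\quad(l\in[n]),\qquad
\theta_i\mapsto\theta_i\quad(i\in J),\qquad
\theta_j\mapsto-\sum_{i\in J,\ a_i^2=a_j^2}\frac{a_i}{a_j}\,\theta_i\quad(j\notin J).
\]
It annihilates $N$. To see this, group the terms of $\varphi(\eta_s)$ by the value of
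$a_l^2$:
\[
\varphi(\eta_s)=\sum_{j\notin J}a_j^{2s-2}
\Bigl(a_j\varphi(\theta_j)+\sum_{i\in J,\ a_i^2=a_j^2}a_i\theta_i\Bigr)=0 .
\]
It also annihilates $\theta_K$ for $K\succ J$. Indeed, by \eqref{grid}, $\varphi$ replaces
each $\theta_j$ with $j\notin J$ by variables of strictly larger index. Since $K$ contains
such a $j$, every monomial of $\varphi(\theta_K)$ has index sum greater than the sum of
$K$, hence greater than the sum of $J$. But $\theta_J$ is the only monomial of degree $r$
in the target.

It follows that $0=\varphi(f\theta_J)=f(a)\theta_J$, so $f(a)=0$. For each $i\in J$, the
number of choices in \eqref{grid} exceeds the degree of $f$ in $x_i$. Therefore $f$
becomes the zero polynomial when we substitute $x_j=a_j$ for $j\notin J$. The permitted
tuples $(a_j)_{j\notin J}$ are dense in $\C^k$, so $f=0$.
\end{proof}

Dividing and then evaluating on a grid is the argument familiar from Alon's
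Combinatorial Nullstellensatz \cite{Alo}. The next lemma is a standard use of the
Vandermonde determinant.

\begin{lemma}\label{zero}
The $n$ polynomials $p_2,\ldots,p_{2k}$ and $g_{J,i}$ $(i\in J)$ have no common zero other
than the origin.
\end{lemma}

\begin{proof}
Let $a$ be a common zero. For $i\in J$, the number $a_i^2$ is zero or equals $a_j^2$ for
some $j\notin J$. So the distinct nonzero values $b_1,\ldots,b_u$ among
$a_1^2,\ldots,a_n^2$ number at most $k$. If $e_1,\ldots,e_u>0$ are their multiplicities,
then $e_1b_1^s+\cdots+e_ub_u^s=p_{2s}(a)=0$ for $s=1,\ldots,u$. If $u>0$, this contradicts
the invertibility of the matrix $(b_v^s)_{1\le s,v\le u}$. Hence $a=0$.
\end{proof}

\begin{theorem}\label{filtration}
The module $M^r$ is free over $T=\C[p_2,\ldots,p_{2k}]$. The images of the $F_J$ filter
$SR^r$ by graded $S$-submodules, and the successive quotients are
\[
A_J=S/\bigl(p_2,\ldots,p_{2k},\ g_{J,i}:i\in J\bigr),
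\]
with $A_J$ generated by the class of $\theta_J$.
\end{theorem}

\begin{proof}
By Lemma \ref{zero} and Theorem \ref{hsop}(1), $S$ is free over the polynomial ring
$T[g_{J,i}:i\in J]$. By Lemma \ref{leading}, $S/L_J$ is therefore free over $T$. So the
filtration of $M^r$ splits as a filtration of $T$-modules. In particular $M^r$ is free
over $T$, and reducing modulo $p_2,\ldots,p_{2k}$ gives a filtration of
$M^r/(p_2,\ldots,p_{2k})M^r$ with quotients $A_J$. By Lemma \ref{redundant}, this module
is $SR^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{hsop}(1) gives
\begin{equation}\label{AJ}
\Hilb(A_J;q)=[2k]!!_q\prod_{i\in J}[2m_i(J)+1]_q .
\end{equation}
Summing over $J$ and using \eqref{stir}, we get
$\Hilb(SR^{n-k};q)=[2k]!!_q\cdot\Stir(n,k)$.
\end{proof}

For example, let $n=2$ and $r=1$. Then $L_{\{1\}}=(x_1)$ and
$L_{\{2\}}=\bigl(x_2(x_2^2-x_1^2)\bigr)$. Imposing $x_1^2+x_2^2=0$ in both layers gives
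$\Hilb(SR^1;q)=[2]_q\bigl([1]_q+[3]_q\bigr)$.

\section{The operator theorem}\label{operator}

Let $\partial_l=\partial/\partial x_l$, and let $\partial^\theta_l$ be the $S$-linear
antiderivation of $\Omega_n$ that sends $\theta_l$ to $1$ and every other $\theta_i$ to
$0$. For $f,g\in\Omega_n$, let $f\odot g$ be the result of applying to $g$ the operator
obtained from $f$ by substituting $\partial_l$ for $x_l$ and $\partial^\theta_l$ for
$\theta_l$. The \textit{superharmonic space} is
\[
SH^B_n=\{g\in\Omega_n:f\odot g=0\text{ for all }f\in SI^B_n\}.
\]
Put
\[
\delta^B_n=\prod_ix_i\prod_{i<j}(x_i^2-x_j^2),\qquad
d_{2j-1}=\sum_l\theta_l\,\partial_l^{2j-1},\qquad
\iota_j=\sum_lx_l^{2j-1}\partial_l^\theta .
\]
For $I\subseteq[n]$, let $d_{2I-1}$ and $\iota_I$ be the products of the $d_{2j-1}$ and of
the $\iota_j$ over $j\in I$, in increasing order. (Placing $\theta_l$ on the right in
$d_{2j-1}$, as in \cite{Bha}, changes only signs.)

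Give $\Omega_n$ the symmetric bilinear form in which the monomials are orthogonal and
$\langle x^a\theta_J,x^a\theta_J\rangle=a_1!\cdots a_n!$. Left multiplication by $x_l$ and
$\theta_l$ is adjoint to $\partial_l$ and $\partial_l^\theta$ respectively. Hence
$\iota_j$ is adjoint to $d_{2j-1}$, and $SH^B_n$ is the orthogonal complement of
$SI^B_n$. The form thus identifies $SH^B_n$ with the dual space of $SR^B_n$.

The next theorem was conjectured in \cite{SW2} and proved in \cite{Bha}. We derive it by
computing the socle of $SR^r$. The forms $\sigma_I$ that span it are the alternating
forms studied by Swanson and Wallach \cite{SW1}.

\begin{theorem}
We have $SH^B_n=\sum_{I\subseteq[n]}S\odot d_{2I-1}(\delta^B_n)$.
\end{theorem}

\begin{proof}
Call the right side $U$. Each $\iota_j$ is an $S$-linear antiderivation with
$\iota_j(\eta_s)=p_{2(j+s-1)}$, so it preserves $SI^B_n$. Taking adjoints, $SH^B_n$ is
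stable under the $d_{2j-1}$, as well as under the $\partial_l$. The polynomial
$p_{2s}\odot\delta^B_n$ is negated by every reflection in $\mathfrak B_n$, so it is
divisible by $\delta^B_n$. Its degree is smaller, so it is zero. Clearly
$\eta_s\odot\delta^B_n=0$ too. Thus $\delta^B_n\in SH^B_n$ and $U\subseteq SH^B_n$.

Fix $r$. For $|I|=r$, put $\sigma_I=\iota_{[n]\setminus I}(\theta_{[n]})\in\Omega^r$.
Since $x_l\theta_{[n]}=\pm\eta_1\theta_{[n]\setminus l}\in SI^B_n$, we have
$x_l\sigma_I\in SI^B_n$ for all $l$. So the class of $\sigma_I$ lies in the socle of
$SR^r$. The $\iota_j$ anticommute and square to zero, and
$\iota_{[n]}(\theta_{[n]})=\pm\det(x_l^{2j-1})=\pm\delta^B_n$. For $|I|=|I'|=r$, this gives
\begin{equation}\label{diag}
\langle\sigma_I,d_{2I'-1}(\delta^B_n)\rangle
=\pm\langle\iota_{I'}\iota_{[n]\setminus I}(\theta_{[n]}),\delta^B_n\rangle
=\begin{cases}\pm\langle\delta^B_n,\delta^B_n\rangle\ne0&\text{if }I=I',\\
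0&\text{if }I\ne I'.\end{cases}
\end{equation}
Hence the $\binom nr$ classes $\sigma_I$ are linearly independent in $SR^r$. On the other
hand, $SR^r$ is filtered by the $\binom nr$ modules $A_J$, each of which has a
one-dimensional socle by Theorem \ref{hsop}(2). Its socle therefore has dimension at most
$\binom nr$, and the $\sigma_I$ are a basis for it.

Since $U$ is stable under the $\partial_l$, the elements of $SR^r$ orthogonal to $U$ form
an $S$-submodule. By \eqref{diag}, this submodule meets the socle trivially. The $x_l$
commute and act nilpotently, so every nonzero submodule meets the socle nontrivially.
The submodule is therefore zero. This holds for every $r$, so $U=SH^B_n$.
\end{proof}

\section{An explicit basis}\label{basis}

Let $J\subseteq[n]$ and $i\in[n]$, and let $j_1<\cdots<j_m$ be the elements of
$[n]\setminus J$ that are less than $i$. Let $\Lambda_{J,i}$ be the list of linear forms
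\[
x_{j_1}+x_i,\quad x_{j_1}-x_i,\quad\ldots,\quad x_{j_m}+x_i,\quad x_{j_m}-x_i,\quad x_i,
\]
with one more copy of $x_i$ placed at the front if $i\notin J$. Let $\mathcal M(J)$ consist
of the products $b_1\cdots b_n$ in which each $b_i$ is the product of a proper, possibly
empty, initial segment of $\Lambda_{J,i}$.

The next theorem is the basis result of \cite[\S6]{Bha}. Our induction is the
deletion--restriction argument used there and in \cite{ACKMR}. As the dimension is
already known, we only have to prove spanning, and no theory of arrangements is needed.

\begin{theorem}
The set $\bigsqcup_{J\subseteq[n]}\mathcal M(J)\cdot\theta_J$ descends to a basis of
$SR^B_n$.
\end{theorem}

\begin{proof}
Let $k=n-|J|$. As $i$ runs over $[n]\setminus J$, the number $m_i(J)$ runs over
$0,\ldots,k-1$. The number of products in $\mathcal M(J)$ is thus
$2\cdot4\cdots2k\cdot\prod_{i\in J}(2m_i(J)+1)$, which is $\dim A_J$ by \eqref{AJ}. By
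Theorem \ref{filtration}, it suffices to show that $\mathcal M(J)$ spans $A_J$.

Being a subquotient of $SR^B_n$, the ring $A_J$ is annihilated by every $p_{2s}$. So it is
the case $w=(1,\ldots,1)$ of the ring
\[
A=S\Big/\Bigl(\ \sum_{l=1}^nw_lx_l^{2s}\ \ (s\ge1),\quad g_{J,i}\ \ (i\in J)\Bigr).
\]
We show that $\mathcal M(J)$ spans $A$ for all positive weights $w_1,\ldots,w_n$, by
induction on $n$. The case $n=0$ is trivial.

Write $\Lambda_{J,n}=(\ell_1,\ldots,\ell_e)$. We claim that $\ell_1\cdots\ell_e=0$ in $A$.
If $n\in J$, this product is $\pm g_{J,n}$. If $n\notin J$, it is $\pm x_n^2P(x_n^2)$ with
$P(t)=\prod_{j<n,\,j\notin J}(t-x_j^2)$. In $A$ we have $\sum_lw_lx_l^2P(x_l^2)=0$. Each
term with $l<n$ vanishes in $A$, since it is zero if $l\notin J$ and a multiple of
$g_{J,l}$ if $l\in J$. The term with $l=n$ therefore vanishes too, which proves the claim.

Each $\ell_u$ is $x_n$ or $x_j\pm x_n$ with $j<n$. Setting $\ell_u=0$ eliminates $x_n$. It
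leaves the $g_{J,i}$ with $i<n$ unchanged, and it turns the weighted power sums into
weighted power sums in $x_1,\ldots,x_{n-1}$, with $w_j$ replaced by $w_j+w_n$ in the second
case. By induction, $A/\ell_uA$ is spanned by the products $b_1\cdots b_{n-1}$. In the chain
\[
A\supseteq\ell_1A\supseteq\ell_1\ell_2A\supseteq\cdots\supseteq\ell_1\cdots\ell_eA=0,
\]
the $u$th quotient is the image of $A/\ell_uA$ under multiplication by
$\ell_1\cdots\ell_{u-1}$. Hence the products $b_1\cdots b_{n-1}\cdot\ell_1\cdots\ell_{u-1}$
with $1\le u\le e$ span $A$. These are the elements of $\mathcal M(J)$.
\end{proof}

\section{Conclusion}\label{conclusion}

The proof gives a geometric meaning to the factorization in Theorem \ref{main}. The zero
set of $L_J$ is a union of $k$-dimensional flats of the type B reflection arrangement.
Every $k$-dimensional flat occurs for exactly one $J$, namely the set whose complement
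consists of the least indices in the nonzero blocks of the flat. So $\Stir(n,k)$ is a
graded count of these flats, and $[2k]!!_q$ comes from cutting them down by
$p_2,\ldots,p_{2k}$.

Section \ref{hilbert} also applies to the symmetric group. One uses the power sums $p_s$ in
place of $p_{2s}$, the forms $\sum_lP(x_l)\theta_l$ in \eqref{eta}, and
$g_{J,i}=\prod_{j<i,\,j\notin J}(x_i-x_j)$. The sets $J$ containing $1$ have $L_J=S$ and
drop out. In Lemma \ref{leading}, each $a_i$ is chosen among the $a_j$ with $j<i$ and
$j\notin J$, and $\varphi(\theta_j)$ is minus the sum of the $\theta_i$ with $i\in J$ and
$a_i=a_j$. This recovers the Hilbert series formula of \cite{RW}.

We have not reproved the monomial basis of \cite{BR} or the Frobenius series of
\cite{BCJLR}, and it would be interesting to obtain them from $M^r$. This module can be
defined for any reflection group, and Theorem \ref{filtration} shows that in type B it is
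Cohen--Macaulay of dimension $n-r$. One may ask for which other groups this is true.

\end{document}
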